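\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Mod}{\mathsf{Mod}^l_{\O}}
\newcommand{\co}{\circ_{\O}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Aut}{Aut}

\title{Flatness of operadic constructions in equivariant symmetric spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pereira proved a pushout product theorem for the relative composition product $\co$ over an operad in symmetric spectra, assuming that the map of left modules is a cofibration with cofibrant domain. We prove it for colored operads in genuine $G$-symmetric spectra, $G$ a finite group, and for a larger class of maps, defined by a flatness condition in each simplicial degree. For an arbitrary domain we give a necessary and sufficient condition for the conclusion. We also show that the hypothesis on the domain cannot be omitted for any operad that is not stably contractible.

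The failure of the statement about weak equivalences comes from an explicit example showing that the smash product of symmetric spectra of simplicial sets does not preserve level equivalences. It follows that symmetric ring spectra are not left proper.
\end{abstract}

\tableofcontents

\section{Introduction}

Many constructions on algebras over an operad $\O$ have the form $A\mapsto M\co A$ for a right $\O$-module $M$. Examples are the underlying object, extension along a map of operads, and indecomposables. To use such functors in homotopy theory one must know, in each variable, when they preserve cofibrations and weak equivalences.

In symmetric spectra the answer is unusually good. Positive model structures \cite{MMSS,Shi} lift to algebras over every operad \cite{EM,Har,PS}. Building on this, Pereira \cite[Thm.~1.1]{Per} considered, for a map $f_1\colon M\to N$ of right modules and a map $f_2\colon A\to B$ of left modules, the pushout product
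\[
f_1\pp f_2\colon\ N\co A\bigvee_{M\co A}M\co B\longrightarrow N\co B .
\]
He showed that if $f_2$ is a cofibration between cofibrant objects and $f_1$ is a monomorphism (resp.\ an $S$-cofibration), then so is $f_1\pp f_2$, and that it is moreover a weak equivalence if $f_1$ or $f_2$ is. Kuhn and Pereira \cite[Thm.~4.4]{KP} extended this to modules over a commutative ring spectrum.

Extensions to colored operads and to Hausmann's genuine $G$-symmetric spectra were proposed in \cite[\S1.3]{Per}. One may also ask whether $A$ has to be cofibrant, since the usual pushout product axiom has no such hypothesis. The goal of this paper is to carry out both extensions and to determine the exact condition on $A$.

\subsection{Main results}

Let $G$ be a finite group and $\O$ any operad in $G$-symmetric spectra whose colors form a $G$-set. Algebras are included among left modules. The weak equivalences are the \emph{graph equivalences}. With one color, these are the maps $f$ such that $f(r)$ is a genuine equivariant stable equivalence for every subgroup of $G\times\Sigma_r$ that meets $\Sigma_r$ trivially.

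We call a map $A\to B$ of left modules \emph{$\O$-flat} if, in each simplicial degree separately, $B$ is built from free extensions of $A$ by filtered colimits. It is \emph{positive} if no generators are needed in level $0$ and arity $0$ (Definition \ref{flatdef}). Every cofibration is positive $\O$-flat. Unlike cofibrations, $\O$-flat maps are closed under all filtered colimits and geometric realizations.

\begin{theorem}\label{main}
Let $f_1\colon M\to N$ be a map of right $\O$-modules and $f_2\colon A\to B$ a map of left $\O$-modules.
\begin{enumerate}
\item[(a)] If $A$ and $f_2$ are $\O$-flat and $f_1$ is a monomorphism (resp.\ an $S$-cofibration), then so is $f_1\pp f_2$.
\item[(b)] If $A$ and $f_2$ are positive $\O$-flat and $f_1$ is a graph equivalence, then so is $f_1\pp f_2$.
\item[(c)] If $f_2$ is positive $\O$-flat and a graph equivalence, then $f_1\pp f_2$ is a graph equivalence, for any $A$ and any $f_1$.
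\end{enumerate}
\end{theorem}

For $G$ trivial, one color and $f_2$ a cofibration between cofibrant objects, this gives \cite[Thm.~1.1]{Per}. Even for $G$ trivial and one color it covers more maps (Remark \ref{examples}). Proposition \ref{linear} adds coefficients, so as to contain \cite[Thm.~4.4]{KP} as well.

Parts (a) and (b) follow from a statement with no hypothesis on $A$. Following \cite[\S5.2]{Per}, put $M_A=M\co(\O\amalg A)$. Let $M_A^+$ be the part having at least one input that comes from the summand $\O$.

\begin{theorem}\label{criterion}
Let $f_1\colon M\to N$ be any map of right $\O$-modules and $A$ any left $\O$-module. Let $\mathcal P$ be one of the properties ``monomorphism'', ``$S$-cofibration'' and ``graph equivalence''. The following are equivalent:
\begin{enumerate}
\item[(i)] $M_A^+\to N_A^+$ has $\mathcal P$;
\item[(ii)] $f_1\pp f_2$ has $\mathcal P$ for every positive $\O$-flat map $f_2$ with domain $A$;
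\item[(iii)] $f_1\pp f_2$ has $\mathcal P$ for every cofibration $f_2$ with domain $A$.
\end{enumerate}
For the first two properties one may omit the word ``positive'' in (ii).
\end{theorem}

One would like condition (i) to follow from the corresponding property of $f_1$ for every $A$. It does not.

\begin{theorem}\label{negative}
Let $G$ be trivial and let $\O$ be a one-colored operad such that $\O(1)$ is not stably contractible.
\begin{enumerate}
\item[(a)] There are a monomorphism $f_1$ and a cofibration of algebras $f_2$ such that $f_1\pp f_2$ is not a monomorphism.
\item[(b)] Suppose also that $\O$ is $S$-cofibrant. Then there are an $S$-cofibration $f_1$ and a cofibration $f_2$ such that $f_1\pp f_2$ is not an $S$-cofibration. There are also a monomorphism $f_1$ which is a stable equivalence and a cofibration $f_2$ such that $f_1\pp f_2$ is not a stable equivalence.
\end{enumerate}
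In each case the domain of $f_2$ is free on a spectrum that is trivial in level $0$.
\end{theorem}

The last assertion of (b) rests on the next result. By contrast, Sagave and Schwede \cite{SS21} proved that the analogous product for diagrams of simplicial sets over finite sets and injections preserves all weak equivalences. We do not know of an earlier example for symmetric spectra of simplicial sets.

\begin{theorem}\label{smash}
Let $X$ be the cokernel of the map $F_1S^1\to\Sigma^\infty S^1$ adjoint to the diagonal $S^1\to S^1\wedge S^1$. There are $S$-cofibrant spectra $\tilde X$, $Y$ and level equivalences
\[
p\colon\tilde X\to X,\qquad (\tilde X\wedge\tilde X)\vee Y\to X\wedge X,
\]
the second extending $p\wedge p$, such that $F_1S^3$ is a wedge summand of $Y$. In particular $p\wedge X$ is not a stable equivalence.
\end{theorem}

Several ingredients are borrowed. The freeness of $\Sigma_r$ on positive smash powers goes back to Smith and \cite{MMSS,Shi}, and its equivariant use to \cite{HHR,Hau}. Our filtration is that of \cite{EM,Har,Per}. For $G$ trivial and one color, the reduction of (iii) to (i) for a single cell is the first half of Pereira's proof. Enveloping objects are studied at length in \cite{Fre,Car}, and $G$-sets of colors in \cite{BP}. Our change of method is to work one simplicial degree at a time and to use a comonad resolution, in the manner of Quillen \cite{Qui}. This reaches flat maps, and it avoids model structures for spectra with an action of $\Sigma_r$ that is free in a lax sense, which \cite{Per} had to construct.

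\subsection{Consequences}

\begin{theorem}\label{model}
The categories of left $\O$-modules and of $\O$-algebras have model structures whose weak equivalences are the graph equivalences and whose cofibrations are generated by the free maps on positive $S$-cofibrations.

A map of operads $\O\to\O'$ that is the identity on colors induces a Quillen equivalence on algebras if and only if it is a graph equivalence. In that case it also induces Quillen equivalences on left modules.
\end{theorem}

For $G$ trivial, existence and the ``if'' direction are known \cite{Har,Per,PS}. Equivariant predecessors concern the commutative operad \cite{Hau} and $N_\infty$-operads \cite{BH,GW}. Barrero \cite{Bar} proved a similar equivalence in unstable global homotopy theory.

Call $f$ a \emph{global graph equivalence} if $\varphi^*f$ is a graph equivalence for every homomorphism $\varphi\colon H\to G$ of finite groups. On spectra these are the global and $G$-global equivalences of \cite{Hau2,Len}.

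\begin{theorem}\label{invariance}
On pairs $(M,A)$ with $M$ arbitrary and $A$ positive $\O$-flat, the functor $M\co A$ preserves graph equivalences in both variables. This statement and Theorem \ref{main}(b),(c) also hold for global graph equivalences.

If $\O$ is $S$-cofibrant, then every $\O$-flat map with $\O$-flat domain is an underlying $S$-cofibration between $S$-cofibrant objects.
\end{theorem}

\begin{theorem}\label{proper}
The category of associative symmetric ring spectra of simplicial sets is not left proper in the projective or the $S$ stable model structure, nor in their positive versions.
\end{theorem}

Relative forms of left properness do hold; see \cite{BB,Car}.

\subsection{Directions for future work}

Condition (i) of Theorem \ref{criterion} is necessary and sufficient, but flatness of $A$ is only sufficient. For instance, the zero commutative ring spectrum is not flat, yet every map out of it is an isomorphism. We have no description of the modules satisfying (i) in terms of generators and relations. We also do not know whether the last assertion of Theorem \ref{negative}(b) holds without cofibrancy of $\O$. Finally, our method is simplicial and does not treat compact Lie groups.

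\subsection{Outline of the paper}

Section \ref{basic} fixes notation and states the results we quote. Section \ref{powers} studies smash powers and proves Theorem \ref{smash}. Section \ref{operadic} constructs filtrations and resolutions and proves the remaining theorems.

\section{Basic definitions and notation}\label{basic}

\subsection{Equivariant spectra}

Spectra are symmetric spectra of pointed simplicial sets \cite{HSS}. Let $S$ be the sphere spectrum and $i\colon\bar S\to S$ the inclusion of its positive levels. A map $f$ is an \emph{$S$-cofibration} if $f\pp i$ is a monomorphism. Level $m$ of $f\pp i$ is the latching map $X_m\vee_{L_mX}L_mY\to Y_m$, where $L_mX=(\bar S\wedge X)_m$ depends only on levels below $m$.

We write $\F=F_1S^1$. Since $(Z\wedge\F^{\wedge r})_{m+r}=\Sigma_{m+r}\cdot_{\Sigma_m}(Z_m\wedge S^r)$, smashing with $\F^{\wedge r}$ reflects monomorphisms.

Let $H$ be a finite group. An $H$-spectrum is a spectrum with an $H$-action. A \emph{graph subgroup} of $H\times\Sigma_m$ is one that meets $\Sigma_m$ trivially. A map is an \emph{$H$-level equivalence} if each level $m$ is a weak equivalence on the fixed points of all graph subgroups of $H\times\Sigma_m$. An \emph{$H$-equivalence} is an $H$-stable equivalence for the complete universe. We use the following results of Hausmann \cite[Thm.~4.7 and \S\S2--6]{Hau}.

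\begin{enumerate}
\item[(E1)] The underlying $S$-cofibrations and the $H$-equivalences form a combinatorial, simplicial, stable model structure. It is a left Bousfield localization of a structure whose weak equivalences are the $H$-level equivalences. A map satisfying the level condition for all $m\ge1$ is an $H$-equivalence. So is $\F^{\wedge T}\to S$, for every finite $H$-set $T$.
\item[(E2)] Restriction to subgroups and induction from subgroups preserve equivariant equivalences.
\item[(E3)] Smash products of $S$-cofibrant $H$-spectra are $S$-cofibrant. Smashing with an $S$-cofibrant $H$-spectrum preserves $H$-equivalences. Smashing with any $H$-spectrum preserves $H$-equivalences between $S$-cofibrant $H$-spectra.
\item[(E4)] For $K\le H$, the norm $N_K^H$ preserves $S$-cofibrant objects and takes $K$-equivalences between them to $H$-equivalences.
\end{enumerate}

Wedges, filtered colimits, pushouts along monomorphisms and diagonals of simplicial objects preserve $H$-level equivalences. They therefore compute homotopy colimits in the level structure and in its localization, and so preserve $H$-equivalences. We use this, together with stability, without further comment. An object equivalent to $*$ is called \emph{acyclic}.

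\subsection{Colored sequences}

Let $C,D$ be $G$-sets. A \emph{profile} $(U;c)$ consists of a finite set $U$ with a labeling $\ell\colon U\to D$, and an element $c\in C$. A morphism $(U;c)\to(U';gc)$ is a pair $(g,\sigma)$, where $g\in G$ and $\sigma\colon U\to U'$ is a bijection with $\ell'\sigma=g\ell$. Let $\Sym_{C,D}$ be the category of functors from this groupoid to spectra.

\begin{definition}
A \emph{graph subgroup} of $\Aut(U;c)$ is a subgroup that maps injectively to $G$. A map $f$ in $\Sym_{C,D}$ is a \emph{graph equivalence} if $f(U;c)$ is an $H$-equivalence for every profile and every graph subgroup $H\le\Aut(U;c)$. It is an \emph{$S$-cofibration} if each $f(U;c)$ is one. An $S$-cofibration is \emph{positive} if it is an isomorphism in level $0$ whenever $U=\emptyset$.
\end{definition}

A \emph{bare sequence} $W$ is a family of pointed simplicial sets $W_m(U;c)$, functorial in the profile and with commuting $\Sigma_m$-actions, but without structure maps. It is \emph{positive} if $W_0(\emptyset;c)=*$ for all $c$. Let $S\otimes W\in\Sym_{C,D}$ be the free object on $W$. On positive bare sequences, $S\otimes-$ has a right adjoint $\rho$, which forgets the structure maps and replaces each $X_0(\emptyset;c)$ by $*$. By \cite[Prop.~3.13 and \S2.3]{Per}, the (positive) $S$-cofibrations are generated by the maps $S\otimes w$, where $w$ runs through a set generating the monomorphisms of (positive) bare sequences.

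We write $X^{[k]}$ for the $k$-simplices of $X$. They form a module over $S^{[k]}$ in sequences of pointed sets. Colimits and smash products commute with $(-)^{[k]}$, and hence so do all the operadic constructions below. When we work \emph{in a fixed simplicial degree}, we apply $(-)^{[k]}$ to everything and omit it from the notation.

\begin{lemma}\label{split}
In each simplicial degree, a (positive) $S$-cofibration $X\to Y$ is isomorphic to $X\to X\vee(S\otimes W)$ for a (positive) bare sequence $W$ of pointed sets.
\end{lemma}

\begin{proof}
Let $W_m\subset Y_m$ consist of the base point and the complement of the image of the latching map. It is invariant under all the group actions. Suppose that $X\vee(S\otimes W)\to Y$ is bijective in levels below $m$. Then it is bijective on $L_m$. Level $m$ of its source is thus $(X_m\vee_{L_mX}L_mY)\vee W_m$, which maps bijectively to $Y_m$.
\end{proof}

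\subsection{Operads, modules and flat maps}

Let $E$ be a third $G$-set. A function $c\colon\underline r=\{1,\dots,r\}\to C$ is a $C$-labeled set. For $Z\in\Sym_{E,C\amalg D}$ we write values as $Z(T,U;e)$, with $T$ labeled by $C$ and $U$ by $D$. For $X\in\Sym_{C,D}$ and $r\geq0$ put
\begin{equation}\label{Vr}
V_r(Z,X)(U;e)=\bigvee_{c\colon\underline r\to C}\ \bigvee_{U=U_0\amalg\dots\amalg U_r} Z(c,U_0;e)\wedge\bigwedge_{j=1}^rX(U_j;c_j),
\end{equation}
and define $P_r(Z,X)=V_r(Z,X)/\Sigma_r\in\Sym_{E,D}$.

We regard $\Sym_{E,C}$ and $\Sym_{E,D}$ as subcategories of $\Sym_{E,C\amalg D}$ by extending by $*$. For $Z\in\Sym_{E,C}$, the \emph{composition product} is $Z\circ X=\bigvee_rP_r(Z,X)$. Its unit $\I\in\Sym_{C,C}$ is $S$ on profiles with a single input labeled by the output color, and $*$ elsewhere. Note that $\I$ is free on a positive bare sequence.

An operad $\O$ is a monoid in $\Sym_{C,C}$. Right modules live in $\Sym_{E,C}$. Left modules live in $\Sym_{C,D}$ and form a category $\Mod$; for $D=\emptyset$ they are the algebras. All our results hold for arbitrary $D$ and $E$. The initial left module is $\O\circ *$. As usual, $M\co A$ is the coequalizer of $M\circ\O\circ A\rightrightarrows M\circ A$. It preserves colimits and smash products with spectra in $M$, it preserves filtered colimits and reflexive coequalizers in $A$, and $M\co(\O\circ X)=M\circ X$.

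The \emph{enveloping sequence} is $M_A=M\co(\O\amalg A)\in\Sym_{E,C\amalg D}$, where the coproduct is formed in left modules in $\Sym_{C,C\amalg D}$. For $Z\in\Sym_{E,C\amalg D}$, let $Z^{(r)}$ be the part with $|T|=r$ and $Z^+$ the part with $T\neq\emptyset$. The following is the colored form of a formula in \cite[\S5.2]{Per}.

\begin{lemma}\label{free}
There is a natural isomorphism $M\co(A\amalg\O\circ X)\cong\bigvee_{r\ge0}P_r(M_A,X)$, and $P_0(M_A,X)=M\co A$. The $r$-th summand is the image of the terms of $M\circ(A\vee X)$ with exactly $r$ factors $X$.
\end{lemma}

\begin{proof}
The module $A\amalg\O\circ X$ is the reflexive coequalizer of $\O\circ((\O\circ A)\vee X)\rightrightarrows\O\circ(A\vee X)$. So the left side is the coequalizer of
\[
M\circ((\O\circ A)\vee X)\rightrightarrows M\circ(A\vee X).
\]
For $X=\I$ this coequalizer is $M_A$. The diagram for general $X$ is obtained from the one for $\I$ by substituting $X$ into the $C$-labeled inputs, that is, by applying $\bigvee_rP_r(-,X)$. This functor preserves colimits.
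\end{proof}

\begin{definition}\label{flatdef}
A map $A\to B$ of left modules is \emph{$\O$-flat} if, in each simplicial degree, $B$ belongs to the smallest class of modules under $A$ that is closed under filtered colimits and contains all
\[
A\amalg\O\circ(S\otimes W),\qquad W\text{ a bare sequence of pointed sets.}
\]
It is \emph{positive $\O$-flat} if the same holds using only positive $W$. A module is (positive) $\O$-flat if the map to it from the initial module is.
\end{definition}

A \emph{cofibration} of left modules is a retract of a transfinite composite of pushouts of maps $\O\circ j$, with $j$ a positive $S$-cofibration.

\begin{lemma}\label{basicflat}
Cofibrations are positive $\O$-flat. If $A\to B$ is $\O$-flat, then $M\co A\to M\co B$ is a monomorphism for every $M$. If $A$ is (positive) $\O$-flat, then so is $\O\amalg A$.
\end{lemma}

\begin{proof}
Fix a simplicial degree. By Lemma \ref{split}, a pushout of $\O\circ j$ is a free extension on a positive $W$, and hence so is a transfinite composite of such pushouts. A retract is a sequential colimit along an idempotent. This proves the first claim. The second holds for free extensions by Lemma \ref{free}, and passes to filtered colimits. The third holds because $\O\amalg-$ preserves filtered colimits and takes $\O\circ X$ to $\O\circ(\I\vee X)$.
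\end{proof}

\begin{remark}\label{examples}
The definition shows that (positive) $\O$-flat maps are closed under cobase change, filtered colimits and diagonals of simplicial diagrams. They need not be cofibrations. Let $\O$ be $\Sigma^\infty\mathbb N_+$ in arity one, so that an algebra is a spectrum with an endomorphism. Then $\mathbb Z_+\wedge\F$, with the shift, is a sequential colimit of free algebras and so is positive $\O$-flat. It is not cofibrant: its simplices lie in the image of every power of the endomorphism, whereas in a retract of a degreewise free algebra only the base point does.

Positivity cannot be dropped from Theorem \ref{main}(b). Take $\O=\I$ and $f_2\colon *\to S$. Let $f_1\colon *\to N$, where $N$ is the suspension spectrum of the cone of $(E\Sigma_2)_+\to S^0$, placed in arity $2$. Then $N$ is acyclic, while $N\circ S\simeq\Sigma^\infty\Sigma B\Sigma_2$.
\end{remark}

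\section{Properties of smash powers}\label{powers}

\subsection{Orbits of free actions}

\begin{lemma}\label{orbits}
Let $V\to V'$ be a map of $(H\times\Sigma_r)$-spectra on whose levels $\Sigma_r$ acts freely away from the base point. Suppose it is a $\Gamma$-equivalence for every graph subgroup $\Gamma\le H\times\Sigma_r$. Then $V/\Sigma_r\to V'/\Sigma_r$ is an $H$-equivalence.
\end{lemma}

\begin{proof}
Let $\E$ be an $(H\times\Sigma_r)$-simplicial set whose fixed points are contractible for graph subgroups and empty for all other subgroups. We first show that $(\E_+\wedge V)/\Sigma_r\to V/\Sigma_r$ is an $H$-level equivalence. Let $K\le H\times\Sigma_m$ be a graph subgroup. By the diagonal lemma for bisimplicial sets we may replace $V_m$ by its set of $k$-simplices. By freeness, the fiber over a non-base orbit $[v]$ is then a copy of $\E$. If $K$ fixes $[v]$, there is a unique homomorphism $\psi\colon K\to\Sigma_r$ with $\psi(x)xv=v$ for all $x\in K$. An element $x$ acts on the fiber through $(x_H,\psi(x))\in H\times\Sigma_r$, where $x_H$ is its image in $H$. Since $K\to H$ is injective, these elements form a graph subgroup. So the fixed points of the fiber are contractible, as required. The same applies to $V'$.

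The skeleta of $\E$ filter $(\E_+\wedge V)/\Sigma_r$ naturally in $V$. The quotients are wedges of suspensions of the spectra
\[
\bigl(((H\times\Sigma_r)/\Gamma)_+\wedge V\bigr)/\Sigma_r\cong H_+\wedge_\Gamma V,
\]
where the graph subgroup $\Gamma$ is identified with its image in $H$. By (E2), $V\to V'$ induces $H$-equivalences on these, and the lemma follows.
\end{proof}

\subsection{The functors $P_r$}

Fix a simplicial degree and let $X=S\otimes W$. Then level $m$ of \eqref{Vr} is the wedge of the pointed sets
\begin{equation}\label{levels}
Z_{J_0}(c,U_0;e)\wedge\bigwedge_{j=1}^rW_{J_j}(U_j;c_j)
\end{equation}
over all $c$ and all decompositions $U=U_0\amalg\dots\amalg U_r$ and $\underline m=J_0\amalg\dots\amalg J_r$. Smash products, wedges and orbits of pointed sets preserve injections. Thus
\begin{equation}\label{mono}
P_r(-,S\otimes W)\text{ preserves monomorphisms in each simplicial degree.}
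\end{equation}

\begin{proposition}\label{key}
Let $r\ge1$, let $X\in\Sym_{C,D}$ be positive $S$-cofibrant, and let $u\colon Z\to Z'$ be a map in $\Sym_{E,C\amalg D}$.
\begin{enumerate}
\item[(a)] If $u^{(r)}$ is a graph equivalence, then so is $P_r(u,X)$.
\item[(b)] If $X$ is acyclic, then so is $P_r(Z,X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(U;e)$ and a graph subgroup $H\le\Aut(U;e)$. We apply Lemma \ref{orbits} to the $(H\times\Sigma_r)$-spectrum $V=V_r(Z,X)(U;e)$.

Freeness can be checked in a fixed simplicial degree, where $X=S\otimes W$ with $W$ positive by Lemma \ref{split}. The summand \eqref{levels} is trivial unless all the sets $J_j\amalg U_j$, $1\le j\le r$, are nonempty. These sets are disjoint, so they are then distinct. Hence $\Sigma_r$ permutes the nontrivial summands freely.

Now let $\Gamma\le H\times\Sigma_r$ be a graph subgroup. It maps injectively to $G$. As a $\Gamma$-spectrum, $V$ is a wedge of spectra induced from the stabilizers $L\le\Gamma$ of the summands in \eqref{Vr}. Such an $L$ acts on $Z(c,U_0;e)$ as a graph subgroup of $\Aut(c,U_0;e)$. The other factor is
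\[
\bigwedge_{j=1}^rX(U_j;c_j)\cong\bigwedge_{[j]\in\underline r/L}N_{L_j}^LX(U_j;c_j),
\]
where the stabilizer $L_j$ of $j$ acts as a graph subgroup of $\Aut(U_j;c_j)$. By (E3) and (E4) this $L$-spectrum is $S$-cofibrant, and it is acyclic if $X$ is. By (E3) and (E2), $V_r(u,X)(U;e)$ is a $\Gamma$-equivalence in case (a), and $V$ is $\Gamma$-acyclic in case (b).
\end{proof}

\begin{proposition}\label{detect}
Let $r\geq1$. If $P_r(u,X)$ is a monomorphism (resp.\ a graph equivalence) for every positive $S$-cofibrant $X$, then so is $u^{(r)}$.
\end{proposition}

\begin{proof}
Fix $(T,U;e)$ with $|T|=r$ and a graph subgroup $H\le\Aut(T,U;e)$, which we identify with its image in $G$. The labeling of $T$ extends to a $G$-map $\Lambda=G\times_HT\to C$. Let $X(\emptyset;c)$ be a wedge of copies of $\F$ indexed by the fiber of $\Lambda$ over $c$, and let $X$ be trivial on the other profiles. Then $X$ is positive $S$-cofibrant, and
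\[
P_r(Z,X)(U;e)=\Bigl(\bigvee_{\lambda\colon\underline r\to\Lambda}Z(\lambda,U;e)\wedge\F^{\wedge r}\Bigr)\Big/\Sigma_r .
\]
The bijections $\lambda$ onto $T\subset\Lambda$ contribute a natural $H$-invariant wedge summand $Z(T,U;e)\wedge\F^{\wedge T}$. Since $H$ acts as a graph subgroup of $\Aut(U;e)$, the map $u(T,U;e)\wedge\F^{\wedge T}$ is a monomorphism (resp.\ an $H$-equivalence). Smashing with $\F^{\wedge T}$ reflects monomorphisms, and it reflects $H$-equivalences by (E1) and (E3).
\end{proof}

\subsection{Proof of Theorem \ref{smash}}

\begin{proof}[Proof of Theorem \ref{smash}]
View $|S^n|$ as the one-point compactification of $(0,1)^n$. In level $m$, the image of $F_1S^1$ in $\Sigma^\infty S^1$ is the union of the loci $t=t_j$. Smash products preserve cokernels in each variable. So $|X_m|$ and $|(X\wedge X)_m|$ are the one-point compactifications of
\begin{align*}
\Theta_m&=\{(t,t_1,\dots,t_m)\in(0,1)^{1+m}: t_j\ne t\text{ for all }j\},\\
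\Theta'_m&=\{(t,t',t_1,\dots,t_m)\in(0,1)^{2+m}: t_j\ne t,t'\text{ for all }j\}.
\end{align*}
These are complements of hyperplanes in a cube, so their components, or \emph{chambers}, are open and convex. Thus $X_m$ and $(X\wedge X)_m$ are wedges of spheres, one for each chamber, and each sphere is a simplicial subset.

Using the standard orientation, we identify the reduced homology of these wedges with the integer valued functions on the set of chambers. The structure maps of both spectra, and the maps $X_m\wedge X_n\to(X\wedge X)_{m+n}$, are collapse maps onto open subsets. On homology they restrict functions, up to the sign of a permutation of coordinates. Let $a_j$ and $b_j$ be the indicator functions of $t_j<t$ and $t_j<t'$, and let $c_j=(1-a_j)b_j$. For $J\subset\underline m$ put $a_J=\prod_{j\in J}a_j$, and similarly for $b$ and $c$.

Let $\Omega_n\subset X_n$ be the $\Sigma_n$-invariant sphere given by the chamber where all $t_j<t$. Put
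\[
\tilde X=\bigvee_{n\ge0}S\otimes\Omega_n,
\]
with $\Omega_n$ placed in level $n$, and let $p\colon\tilde X\to X$ be adjoint to the inclusions. Then $\tilde X$ is $S$-cofibrant. Its level $m$ is a wedge of $(m+1)$-spheres indexed by the subsets $J\subset\underline m$, and the sphere $J$ maps to $\pm a_J$ in homology. The $a_J$ form a basis of the functions on the set $\{0,1\}^m$ of chambers. So $p_m$ is a homology isomorphism, and hence an equivalence for $m\geq 1$. It is the identity for $m=0$.

Likewise $(\tilde X\wedge\tilde X)_m$ is a wedge of $(m+2)$-spheres indexed by pairs of disjoint subsets $J,J'\subset\underline m$, and $p\wedge p$ sends them to the classes $\pm a_Jb_{J'}$.

A chamber of $\Theta'_m$ is determined by the word of values $(a_j,b_j)$, with letters $11$, $00$, $10$, $01$. Exactly those words occur that do not contain both $10$ and $01$. For $n\ge0$ and $n'\ge1$, let $\Omega_{n,n'}\subset(X\wedge X)_{n+n'}$ be the wedge of the spheres whose words have $n$ letters $11$ and $n'$ letters $01$. It is $\Sigma_{n+n'}$-invariant. Put
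\[
Y=\bigvee_{n\ge0,\ n'\ge1}S\otimes\Omega_{n,n'}\longrightarrow X\wedge X .
\]
Then $Y_m$ is a wedge of $(m+2)$-spheres mapping to the classes $\pm a_Jc_{J'}$, where $J,J'$ are disjoint and $J'\neq\emptyset$.

We claim that the two families together form a basis. The functions $1,a,b$ are a basis on $\{11,10,00\}$. So the $a_Jb_{J'}$ restrict to a basis on the words with no letter $01$. The $a_Jc_{J'}$ with $J'\ne\emptyset$ vanish on those words. The remaining words are the elements of $\{11,01,00\}^m\setminus\{11,00\}^m$. The functions $1,a,c$ are a basis on $\{11,01,00\}$, and on $\{11,00\}$ the function $c$ vanishes while $1,a$ remain a basis. So the $a_Jc_{J'}$ with $J'\neq\emptyset$ restrict to a basis on the remaining words. This proves the claim.

Thus $(\tilde X\wedge\tilde X)\vee Y\to X\wedge X$ is in each level a homology isomorphism between wedges of spheres of dimension at least $2$. It is therefore a level equivalence. The summand $\Omega_{0,1}$, given by $t<t_1<t'$, is $\Delta^3/\partial\Delta^3$, so it contributes $F_1S^3$ to $Y$ (with this simplicial model of $S^3$). Finally, $\tilde X\wedge p$ is a stable equivalence by (E3). Hence the cone of $p\wedge X$ is stably equivalent to $Y$, which has $F_1S^3\simeq\Sigma^\infty S^2$ as a retract.
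\end{proof}

\section{Flatness of operadic constructions}\label{operadic}

\subsection{Filtrations and model structures}

\begin{lemma}\label{filtration}
Let $j\colon X\to Y$ be an $S$-cofibration and let $A\to B$ be a pushout of $\O\circ j$. Then $M\co B$ has an exhaustive filtration $M\co A=\Phi_0\subset\Phi_1\subset\cdots$, natural in $M$, with natural maps $P_r(M_A,Y)\to\Phi_r$ that induce isomorphisms
\[
P_r(M_A,Y/X)\cong\Phi_r/\Phi_{r-1}\qquad(r\geq1).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{free}, the map $A\amalg\O\circ Y\to B$ induces $q\colon\bigvee_rP_r(M_A,Y)\to M\co B$. Let $\Phi_r$ be the image of the summands of index at most $r$. The assertions can be checked in a fixed simplicial degree. There $Y=X\vee Y'$ by Lemma \ref{split}. Hence $B=A\amalg\O\circ Y'$ and $M\co B=\bigvee_sP_s(M_A,Y')$.

The map $q$ preserves the number of factors $Y'$. It therefore sends the part of $P_r(M_A,X\vee Y')$ with $s$ such factors into $P_s(M_A,Y')$, and it does so by the identity when $s=r$. So $\Phi_r=\bigvee_{s\le r}P_s(M_A,Y')$. Moreover $P_r(M_A,Y)\to\Phi_r/\Phi_{r-1}$ is the collapse onto $P_r(M_A,Y')=P_r(M_A,Y/X)$.
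\end{proof}

\begin{proposition}\label{exist}
The cofibrations and graph equivalences form a cofibrantly generated model structure on $\Mod$, with fibrations created in $\Sym_{C,D}$. For every right module $M$, the functor $M\co-$ takes trivial cofibrations to graph equivalences.
\end{proposition}

\begin{proof}
We first give $\Sym_{C,D}$ a model structure with the positive $S$-cofibrations and the graph equivalences. By Smith's theorem \cite[Thm.~1.7 and Prop.~1.15]{Bek}, it suffices to check three conditions.

First, the graph equivalences must be closed under retracts, satisfy two out of three and be accessible. The weak equivalences of a combinatorial model category are accessible \cite[Cor.~A.2.6.6]{Lur}, and accessibility passes to preimages under accessible functors and to small intersections. So this follows from (E1).

Second, a map $f$ with the right lifting property against the positive $S$-cofibrations must be a graph equivalence. The map $\rho f$ lifts against all monomorphisms, so it is a weak equivalence on all fixed points. Now (E1) applies.

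Third, the cofibrations that are graph equivalences must be closed under pushouts and transfinite composition. This holds because they are monomorphisms.

Now let $j\colon X\to Y$ be a trivial cofibration in $\Sym_{C,D}$ and let $A\to B$ be a pushout of $\O\circ j$. Then $Y/X$ is positive $S$-cofibrant and acyclic. By Lemma \ref{filtration} and Proposition \ref{key}(b), $M\co A\to M\co B$ is a monomorphism and a graph equivalence. The same follows for transfinite composites of such pushouts and for their retracts. The case $M=\O$ is the hypothesis of the transfer theorem \cite[Lemma~2.3]{SS00} for the finitary monad $\O\circ-$. This gives the model structure. Its trivial cofibrations are the retracts just considered, which gives the last claim.
\end{proof}

\subsection{Resolutions}

Fix a left module $A$. The functor $\mathsf LW=A\amalg\O\circ(S\otimes W)$, from positive bare sequences to modules under $A$, has right adjoint $\rho$. Let $\Q=\mathsf L\rho$ be the associated comonad, and let $\Q^{\bullet+1}B\to B$ be its augmented simplicial resolution. The functors $\mathsf L$ and $\rho$ are computed in each simplicial degree separately and preserve filtered colimits.

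\begin{proposition}\label{resolution}
Let $M$ be any right module and let $A\to B$ be positive $\O$-flat.
\begin{enumerate}
\item[(a)] The map $\operatorname{diag}(M\co\Q^{\bullet+1}B)\to M\co B$ is a graph equivalence.
\item[(b)] If $A\to B'$ is also positive $\O$-flat and $p\colon B'\to B$ is a trivial fibration under $A$, then $M\co p$ is a graph equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix a profile $(U;e)$, a level $m$ and a subgroup $K\le\Aut(U;e)\times\Sigma_m$. Put $\Psi(B)=(M\co B)_m(U;e)^K$. We show that $\operatorname{diag}\Psi(\Q^{\bullet+1}B)\to\Psi(B)$ is a weak equivalence. By the diagonal lemma it suffices to show, in each fixed simplicial degree, that the simplicial set $\Psi(\Q^{\bullet+1}B)$ maps by a weak equivalence to the discrete set $\Psi(B)$.

If $B=\mathsf LW$ in that degree, the unit of the adjunction gives the augmented object an extra degeneracy, and the claim follows. Since $K$ is finite, $\Psi$ preserves filtered colimits. So the class of $B$ for which the claim holds is closed under filtered colimits. It therefore contains every $B$ allowed by Definition \ref{flatdef}.

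(b) The map $\rho p$ lifts against all monomorphisms of positive bare sequences. Lifting against $*\to\rho B$ gives a section. Lifting against $\partial\Delta^1_+\wedge\rho B'\to\Delta^1_+\wedge\rho B'$ then shows that $\rho p$ is a simplicial homotopy equivalence.

A simplicial homotopy is a family of maps in degree $k$, indexed by the $k$-simplices of $\Delta^1$ and compatible with the simplicial operators. The functor $W\mapsto\Psi(\Q^n\mathsf LW)$ is computed degreewise, so it preserves such homotopies. Hence $\Psi(\Q^{n+1}p)$ is a homotopy equivalence for all $n$. Take diagonals and apply (a) to $B'$ and $B$.
\end{proof}

\subsection{Proofs of Theorems \ref{criterion} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $u\colon M_A\to N_A$ for the induced map. The functor $\co$ preserves colimits and smash products with spectra in its first variable. So $f_1\pp i$ is a map of right modules with enveloping map $u\pp i$, and $(f_1\pp i)\pp f_2\cong(f_1\pp f_2)\pp i$. The theorem for $S$-cofibrations therefore follows from the theorem for monomorphisms, applied to $f_1\pp i$. We consider only the other two properties.

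For a free extension $f_2\colon A\to A\amalg\O\circ X$, Lemma \ref{free} gives
\begin{equation}\label{freepp}
f_1\pp f_2\cong\mathrm{id}_{N\co A}\vee\bigvee_{r\ge1}P_r(u,X).
\end{equation}
The same formula holds in a fixed simplicial degree.

(i)$\Rightarrow$(ii) for monomorphisms. Let $f_2\colon A\to B$ be $\O$-flat, not necessarily positive, and fix a simplicial degree. If $B=A\amalg\O\circ(S\otimes W)$, then $f_1\pp f_2$ is injective by \eqref{freepp} and \eqref{mono}. The pushout product commutes with filtered colimits of modules under $A$, and these preserve injections. So $f_1\pp f_2$ is a monomorphism.

(i)$\Rightarrow$(ii) for graph equivalences. Let $f_2\colon A\to B$ be positive $\O$-flat and put $\bar M(B)=(M\co B)/(M\co A)$. By Lemma \ref{basicflat}, the source and the target of $f_1\pp f_2$ both contain $N\co A$. The quotients are $\bar M(B)$ and $\bar N(B)$. It thus suffices to show that $\bar M(B)\to\bar N(B)$ is a graph equivalence.

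If $B=\mathsf LW$, this map is $\bigvee_{r\geq1}P_r(u,S\otimes W)$. It is a graph equivalence by Proposition \ref{key}(a), since $S\otimes W$ is positive $S$-cofibrant. This applies to every $\Q^{n+1}B$. So the top map in the square
\[
\begin{array}{ccc}
\operatorname{diag}\bar M(\Q^{\bullet+1}B)&\longrightarrow&\operatorname{diag}\bar N(\Q^{\bullet+1}B)\\
\downarrow&&\downarrow\\
\bar M(B)&\longrightarrow&\bar N(B)
\end{array}
\]
is a graph equivalence. The vertical maps are graph equivalences by Proposition \ref{resolution}(a), after collapsing the subobjects $M\co A$ and $N\co A$. Hence so is the bottom map.

(ii)$\Rightarrow$(iii) holds by Lemma \ref{basicflat}.

(iii)$\Rightarrow$(i). For $X$ positive $S$-cofibrant, $A\to A\amalg\O\circ X$ is a cofibration. By \eqref{freepp}, each $P_r(u,X)$ with $r\geq1$ has $\mathcal P$. By Proposition \ref{detect}, so does $u^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
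(a), (b). Let $\mathcal P$ be the property assumed of $f_1$. We first apply Theorem \ref{criterion} in $\Sym_{C,C\amalg D}$ to the initial module $A_0$. Here $M_{A_0}=M\co\O=M$, so condition (i) holds. The map $A_0\to\O\amalg A$ is $\O$-flat, and positive in case (b), by Lemma \ref{basicflat}. Hence $f_1\pp(A_0\to\O\amalg A)$ has $\mathcal P$.

The sequences $M\co A_0$ and $N\co A_0$ are trivial on all profiles with at least one input. So the part of this pushout product with at least one $C$-labeled input is $M_A^+\to N_A^+$. Thus condition (i) holds for $A$. A second application of Theorem \ref{criterion} shows that $f_1\pp f_2$ has $\mathcal P$.

(c) Factor $f_2$ as a cofibration $A\to B'$ followed by a trivial fibration $B'\to B$. The first map is a trivial cofibration. By Propositions \ref{exist} and \ref{resolution}(b), $M\co f_2$ and $N\co f_2$ are graph equivalences. The former is a monomorphism, so its pushout along $f_1\co A$ is a graph equivalence. Two out of three finishes the proof.
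\end{proof}

\subsection{Proof of Theorem \ref{negative}}

\begin{proof}[Proof of Theorem \ref{negative}]
For a spectrum $Z$, consider the cofibration
\[
f_Z\colon\O\circ(Z\wedge\F)\to\O\circ((Z\wedge\F)\vee\F).
\]
Since $M\co(\O\circ X)=M\circ X$, the map $f_1\pp f_Z$ has $f_1(2)\wedge Z\wedge\F^{\wedge2}$ as a wedge summand.

Let $N_\O$ be the free right module on $(\Sigma_2)_+\wedge S$, placed in arity $2$. Thus
\[
N_\O(U)=\bigvee_{U=U_1\amalg U_2}\O(U_1)\wedge\O(U_2).
\]
In particular $\O(1)\wedge\O(1)$ is a wedge summand of $N_\O(2)$, and $N_\O$ is $S$-cofibrant if $\O$ is.

(a) Let $f_1\colon M\to N_\O$ be the inclusion of the submodule obtained by replacing level $0$ by $*$, and let $Z=S/\bar S$. In level $1$, the map $f_1(2)\wedge Z$ is the quotient of $N_\O(2)_1$ by the image of the structure map from $N_\O(2)_0\wedge S^1$.

Suppose this image were trivial. Then the unit $S\to\O(1)\wedge\O(1)$ would be trivial in level $1$. Composing with the multiplication, so would the unit $S\to\O(1)$. All structure maps of the ring spectrum $\O(1)$ would then be trivial, making it stably contractible. So $f_1(2)\wedge Z$ is not a monomorphism, and neither is $f_1\pp f_Z$.

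(b) For the first assertion take $f_1\colon*\to N_\O$ and the same $Z$. The spectrum $N_\O(2)\wedge Z\wedge\F^{\wedge2}$ is nontrivial in level $2$. Its structure maps are trivial because those of $Z$ are. By Lemma \ref{split}, an $S$-cofibrant spectrum has injective structure maps. So $f_1\pp f_Z$ is not an $S$-cofibration.

For the second assertion take $Z=X$ as in Theorem \ref{smash}, and let $K$ be the mapping cone of $p\colon\tilde X\to X$. The monomorphism $f_1\colon*\to K\wedge N_\O$ is a stable equivalence by (E3). The map $f_1\pp f_X$ has the wedge summand
\[
*\to(K\wedge X)\wedge\O(1)\wedge\O(1)\wedge\F^{\wedge2}.
\]
The factors after $K\wedge X$ are $S$-cofibrant, so smashing with them computes the derived smash product. In the stable homotopy category, $K\wedge X$ has $S^2$ as a retract by Theorem \ref{smash}, and $\O(1)\wedge\O(1)$ has $\O(1)$ as a retract. So the target is not stably contractible.
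\end{proof}

\subsection{Proofs of Theorems \ref{model}, \ref{invariance} and \ref{proper}}

\begin{proof}[Proof of Theorem \ref{model}]
The model structures are those of Proposition \ref{exist}. Regard $f_1\colon\O\to\O'$ as a map of right $\O$-modules. Restriction along it creates fibrations and weak equivalences. So the adjunction is a Quillen equivalence exactly when its unit $f_1\co B$ is a graph equivalence for every cofibrant $B$.

Let $A_0$ be the initial module. The map $f_1\co A_0$ is the part of $f_1$ with no inputs. If it is a graph equivalence, then by Lemma \ref{basicflat} the map $f_1\co B$ is one exactly when $f_1\pp(A_0\to B)$ is. By Theorem \ref{criterion}, this holds for all cofibrant $B$ exactly when the part of $f_1$ with at least one input is a graph equivalence. The argument applies to every $D$, including $D=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
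Invariance in $M$ follows from Theorem \ref{main}(b), applied to $A_0\to A$ as in the previous proof. By Proposition \ref{exist} and Ken Brown's lemma, $M\co-$ preserves graph equivalences between cofibrant modules. By Proposition \ref{resolution}(b), it takes the functorial cofibrant replacement of a positive $\O$-flat module to a graph equivalence. This gives invariance in $A$.

Restriction along $\varphi\colon H\to G$ commutes with all our constructions and preserves positive flatness. The global statements follow by applying the results for $H$ to $\varphi^*\O$.

For the last statement, apply Theorem \ref{main}(a) with $f_1\colon*\to\O$ to the given map and to $A_0\to A$. Note that $A_0$, the part of $\O$ with no inputs, is $S$-cofibrant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Theorem \ref{smash} gives a level equivalence $S\vee\tilde X\to S\vee X$ of square zero extensions of $S$. For a ring spectrum $R$, freely adjoining $\F$ gives a map $R\to\bigvee_{n\ge0}R\wedge(\F\wedge R)^{\wedge n}$, which is a cofibration in each of the four model structures. The pushout of our equivalence along this cofibration has
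\[
\tilde X\wedge\F\wedge\tilde X\to X\wedge\F\wedge X
\]
as a wedge summand. By Theorem \ref{smash}, this is not a stable equivalence.
\end{proof}

\subsection{Coefficients}

Let $R$ be a ring $G$-spectrum. A map of sequences of left $R$-modules is a \emph{(positive) $R$-cofibration} if it is a retract of a transfinite composite of pushouts of maps $R\wedge v$, with $v$ a (positive) $S$-cofibration.

\begin{proposition}\label{linear}
Let $f_1$ be an $R$-linear map between right $\O$-modules with commuting left $R$-actions, and let $f_2$ be a cofibration between cofibrant left modules. If $f_1$ is a (positive) $R$-cofibration, then so is $f_1\pp f_2$.
\end{proposition}

\begin{proof}
We treat both cases at once. For a positive $S$-cofibration $j\colon X\to Y$, let $\partial P_r(Z)$ be the preimage of the base point under $P_r(Z,Y)\to P_r(Z,Y/X)$. In each simplicial degree it is a natural wedge complement of $P_r(Z,Y/X)$. So it preserves colimits and smash products with spectra in $Z$. For $u\colon Z\to Z'$, consider the corner map
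\[
\kappa_r(u)\colon\partial P_r(Z')\vee_{\partial P_r(Z)}P_r(Z,Y)\to P_r(Z',Y).
\]
By \eqref{mono}, $\kappa_r$ preserves monomorphisms. It commutes with $-\pp i$, so it preserves $S$-cofibrations, and positivity is clearly preserved. It commutes with $R\wedge-$ and with colimits, so it preserves (positive) $R$-cofibrations.

In Lemma \ref{filtration}, $\Phi_{r-1}\to\Phi_r$ is a pushout of $\partial P_r(M_A)\to P_r(M_A,Y)$. So if $A\to B$ is a pushout of $\O\circ j$, then $f_1\pp(A\to B)$ is a countable composite of pushouts of the maps $\kappa_r(M_A\to N_A)$. It is thus a (positive) $R$-cofibration whenever $M_A\to N_A$ is.

We claim that $f_1\co A$ is a (positive) $R$-cofibration whenever $A$ is obtained by $\beta$ such pushouts from a module $\O\circ X_0$ with $X_0$ positive $S$-cofibrant. We use induction on the ordinal $\beta$, for all $D$ at once. For $\beta=0$, the map is $\bigvee_{r\geq0}\kappa_r(f_1)$ for $j\colon*\to X_0$. For $\beta>0$, let $A_\gamma$ be a stage with $\gamma<\beta$. Then $\O\amalg A_\gamma$ is obtained by $\gamma$ pushouts from $\O\circ(\I\vee X_0)$. By induction, $M_{A_\gamma}\to N_{A_\gamma}$ is a (positive) $R$-cofibration. Hence so is $f_1\pp(A_\gamma\to A_{\gamma+1})$, and the claim follows by transfinite composition.

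Passing to retracts, $M_A\to N_A$ is a (positive) $R$-cofibration for every cofibrant $A$. Now write $f_2$ as a retract of a transfinite composite of pushouts, whose stages are all cofibrant, and apply the second paragraph.
\end{proof}

If $R$ is commutative, an operad in $R$-modules is also an operad in spectra, with the same left modules and the same relative composition product. So Proposition \ref{linear} and Theorem \ref{main} together contain \cite[Thm.~4.4]{KP}, and extend it to the colored equivariant setting.

\end{document}
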